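\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\gzero}{\boldsymbol{\Gamma}_0}
\newcommand{\gone}{\boldsymbol{\Gamma}_1}
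\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Moment Stability with Colored Noise Forcing:\\
A Proof by One Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blass and Romero expanded the eigenvalue that governs the moments of a
linear system under weak parametric forcing by filtered white noise. They
expressed its second-order coefficient through the extended power spectral
density of the forcing, by means of a ladder operator theory for the vector
Ornstein-Uhlenbeck process. We obtain their formula by integrating the
eigenvalue equation against a single affine function. Neither the spectrum
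of the process nor the first correction to the eigenfunction is needed for
this. A short recursion shows that the expansion exists to every order, and
we show in addition that it converges. The Mathieu equation serves as an
example.
\end{abstract}

{\bf Subject Class:} Primary: 93E15; Secondary: 60H10, 34D10.

\section{Introduction}

\subsection{Linear Equations Forced by Filtered Noise}

An oscillator with randomly fluctuating stiffness can have growing moments
even though it is damped. The same question of stability arises for any
system
\begin{equation}\label{eq:x}
\dot\bx=(\bA_0+\ep f)\bx,\qquad f=\ba^T\bs,\qquad
\dot\bs=\bH\bs+\bxi,\qquad \bs(0)=\mathbf 0 .
\end{equation}
Here $\bx\in\R^N$, $\ba,\bs\in\R^n$, and $\bxi$ is white noise with
$\avg{\bxi(t+\tau)\bxi^T(t)}=\bB\delta(\tau)$, where $\avg{\cdot}$ is the
expectation.\footnote{The forcing term acts through a fixed matrix: in
\eqref{eq:x}, $\ep f$ stands for $\ep f\bA_1$, with $\bA_0$ and $\bA_1$
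constant $N\times N$ matrices.}
Integrating the joint density of $(\bx,\bs)$ against the $J$ monomials of
degree $p$ in $\bx$ gives a vector of marginal moments. Solutions of its
evolution equation of the form $e^{\lambda t}\bm(\bs)$ satisfy
\begin{equation}\label{eq:eig}
\lambda\bm=\D\bm+\gzero\bm+\ep f\,\gone\bm,\qquad
\D\varphi=\tfrac12\Div(\bB\nabla\varphi)-\Div(\bH\bs\,\varphi).
\end{equation}
The $J\times J$ matrices $\gzero$ and $\gone$ are determined by $\bA_0$ and
$\bA_1$. In what follows they are arbitrary, apart from the hypotheses of
Definition \ref{def:basic}.

Let $\nu_j$ be the eigenvalues of $\gzero$, with eigenvectors $\bphi_j$ and
adjoint eigenvectors $\bpsi_j$. The main theorem of Blass and Romero
\cite[Theorem 3]{BR} concerns the expansion
$\lambda=\nu_1+\lambda_2\ep^2+\cdots$ and states that
\begin{equation}\label{eq:main}
\lambda_2=\sum_{j=1}^J(\bpsi_1^*\gone\bphi_j)(\bpsi_j^*\gone\bphi_1)\,
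G(\nu_1-\nu_j).
\end{equation}
The star is the conjugate transpose, and $G$ is the \emph{extended power
spectral density},
\begin{equation}\label{eq:Gdef}
G(z)=\int_0^\infty R(\tau)e^{-z\tau}\,d\tau,\qquad
R(\tau)=\lim_{t\to\infty}\avg{f(t+\tau)f(t)} .
\end{equation}
Our purpose is to give a short proof of this theorem.

Second-order expressions of this kind go back to the approximations of
Bourret \cite{Bourret} and van Kampen \cite{Kampen}; see also \cite{BF}.
Truncated hierarchies of moment equations are used in \cite{BC}. The sequel
\cite{BRT} to \cite{BR} takes the formula as given and converts it to a sum
of residues. Apart from the proof in \cite{BR}, we know of no proof of
\eqref{eq:main} for general systems and general filters.

\subsection{A Test Function in Place of Ladder Operators}

The proof in \cite{BR} constructs ladder operators for $\D$ from an
auxiliary matrix of size $2n+1$. It derives their commutation relations,
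factors $\D$, and finds the spectrum. It then expands $f$ in the ladder
operators, solves for the first correction to $\bm$, and matches the
resulting coefficients with a partial fraction expansion of $G$.

None of these steps is needed for \eqref{eq:main}. The transpose of $\D$
acts on linear functions as the matrix $\bH$. One can therefore write down
an affine function of $\bs$ that solves the transposed problem up to a term
of order $\ep^2$. In \S\ref{sec:identity} we integrate \eqref{eq:eig}
against this function. The result is an exact identity, from which
\eqref{eq:main} can be read off.

Correcting a test function so as to cancel the first-order effect of the
noise is a classical idea. It is the perturbed test function method of
Papanicolaou, Stroock and Varadhan \cite{PSV} and of Blankenship and
Papanicolaou \cite{BP}. Related expansions give Lyapunov exponents
\cite{APW,BN} and moment Lyapunov exponents \cite{ADN} of two-dimensional
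systems. What we add is the observation that for \eqref{eq:eig} one explicit
affine corrector does all the work, in any dimension and for any filter
considered in \cite{BR}.

\subsection{The Perturbation Expansion}

In \S\ref{sec:pert} we prove \eqref{eq:main} (Theorem \ref{thm:main}) and
show that the expansion exists to all orders (Theorem \ref{thm:exist}).
Existence comes from the usual Rayleigh-Schr\"odinger recursion, applied
after a Fourier transform. These two statements make up the result of
\cite[\S4]{BR}, under the same hypotheses. Their proofs are complete by the
end of \S\ref{sec:all} and quote nothing from \cite{BR}.

Two supplements, which are not used in those proofs, are stated in
\S\ref{sec:supp} and proved in the Appendix. The first recovers the known
eigenvalues of $\D$ \cite{BR,LB,MPP}. The second shows that the series,
which is formal in \cite{BR}, converges to a true eigenpair. The Mathieu
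equation is treated in \S\ref{sec:app}. As in \cite{BR}, the theorems are
about the eigenvalue problem \eqref{eq:eig}; we do not study the initial
value problem for the moments.

\section{An Exact Identity for the Eigenvalue}\label{sec:identity}

This section contains the hypotheses and two lemmas. Lemma \ref{lem:filter}
records standard facts about the filter. Lemma \ref{lem:identity} is the
identity behind \eqref{eq:main}.

\begin{definition}\label{def:basic}
The \emph{standing conditions} are the following.
\begin{itemize}
\item[(i)] $\bH$ is real and has a basis of eigenvectors,
$\bH\bu_l=-\mu_l\bu_l$, with $\re\mu_l>0$.
\item[(ii)] $\bB$ is real, symmetric and positive semi-definite, and
$(\bH,\bB)$ is controllable: if $\bv^T\bH^k\bB=0$ for $0\le k<n$, then
$\bv=0$.
\item[(iii)] $\gzero$ has a basis of eigenvectors,
$\gzero\bphi_j=\nu_j\bphi_j$, and the $\bpsi_j$ satisfy
$\bpsi_j^*\bphi_k=\delta_{jk}$.
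\item[(iv)] $\kappa:=\min_{j,l}\re(\nu_1-\nu_j+\mu_l)>0$.
\end{itemize}
\end{definition}

We assume these throughout. Condition (iv) holds automatically when $\nu_1$
has the largest real part among the $\nu_j$.

As in \cite{BR}, solutions are sought among functions with moments of all
orders. Let $\M$ be the space of scalar or vector functions with
$\int(1+|\bs|)^q|\bm|<\infty$ for every $q$. Integrals without limits are
over $\bs\in\R^n$, and $\D$ acts in the sense of distributions. If $\bm$ and
$\D\bm$ lie in $\M$, and $\theta$ is smooth with polynomially bounded
derivatives, then
\begin{equation}\label{eq:parts}
\int\theta\,\D\bm=\int(\D^\dagger\theta)\,\bm,\qquad
\D^\dagger\theta=\tfrac12\Div(\bB\nabla\theta)+(\bH\bs)^T\nabla\theta .
\end{equation}
For compactly supported $\theta$ this is the definition of $\D\bm$. The
general case follows by dominated convergence, after multiplying $\theta$ by
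a smooth cutoff $\omega(\bs/L)$ and letting $L\to\infty$.

\begin{lemma}\label{lem:filter}
The matrix $\bC=\int_0^\infty e^{t\bH}\bB e^{t\bH^T}dt$ is positive definite
and satisfies $\bH\bC+\bC\bH^T=-\bB$. If $\re(z+\mu_l)>0$ for all $l$, then
\begin{equation}\label{eq:G}
G(z)=\ba^T(z-\bH)^{-1}\bC\ba .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the derivative of $e^{t\bH}\bB e^{t\bH^T}$ gives
$\bH\bC+\bC\bH^T=-\bB$. If $\bv\in\R^n$ and $\bv^T\bC\bv=0$, then
$\bv^Te^{t\bH}\bB=0$ for all $t\ge0$. Differentiating at $t=0$ and using
(ii) gives $\bv=0$.

The covariance of $\bs(t)=\int_0^te^{(t-\sigma)\bH}\bxi(\sigma)\,d\sigma$
tends to $\bC$. For $\tau\ge0$, the vector $\bs(t+\tau)-e^{\tau\bH}\bs(t)$
has mean zero and is independent of $\bs(t)$. Hence
$R(\tau)=\ba^Te^{\tau\bH}\bC\ba$, and \eqref{eq:G} is its Laplace transform.
\end{proof}

Let $\Phi_0$ be the Gaussian probability density with mean zero and
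covariance $\bC$. By (iv) we may define the linear functions and the row
vector
\begin{equation}\label{eq:eta}
g_j(\bs)=\ba^T(\nu_1-\nu_j-\bH)^{-1}\bs,\qquad
\bet(\bs)=\sum_{j=1}^J(\bpsi_1^*\gone\bphi_j)\,g_j(\bs)\,\bpsi_j^* .
\end{equation}

\begin{lemma}\label{lem:identity}
Every solution $\bm\in\M$ of \eqref{eq:eig} satisfies
\begin{equation}\label{eq:identity}
(\lambda-\nu_1)\int(\bpsi_1^*+\ep\bet)\,\bm=\ep^2\int f\,\bet\,\gone\bm .
\end{equation}
The same holds when $\lambda$ and $\bm$ are formal power series in $\ep$
that solve \eqref{eq:eig}, with the coefficients of $\bm$ in $\M$.
\end{lemma}

\begin{proof}
Since $\D^\dagger(\bv^T\bs)=\bv^T\bH\bs$, we have
$\D^\dagger g_j+\nu_jg_j=\nu_1g_j-f$. Using
$\bpsi_j^*\gzero=\nu_j\bpsi_j^*$ and $\sum_j\bphi_j\bpsi_j^*=\mathbf I$, we
obtain
\[
\D^\dagger\bet+\bet\gzero=\nu_1\bet-f\,\bpsi_1^*\gone .
\]
For $\bth=\bpsi_1^*+\ep\bet$ the two terms $\pm\ep f\bpsi_1^*\gone$
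therefore cancel in
\[
\D^\dagger\bth+\bth\gzero+\ep f\,\bth\gone=\nu_1\bth+\ep^2f\,\bet\,\gone .
\]
Multiply \eqref{eq:eig} on the left by $\bth$ and integrate. Equation
\eqref{eq:eig} shows that $\D\bm\in\M$, so \eqref{eq:parts} applies and
gives \eqref{eq:identity}. For formal series the same steps apply to each
coefficient.
\end{proof}

\section{Perturbation Method}\label{sec:pert}

Following \cite{BR}, we look for formal solutions of \eqref{eq:eig} of the
form
\begin{equation}\label{eq:series}
\lambda=\nu_1+\sum_{r\ge1}\ep^r\lambda_r,\qquad
\bm=\Phi_0\bphi_1+\sum_{r\ge1}\ep^r\bm_r,\qquad \bm_r\in\M .
\end{equation}
We first find $\lambda_1$ and $\lambda_2$, and then construct the whole
series.

\subsection{First and Second Order}

\begin{theorem}[Blass and Romero]\label{thm:main}
Under the standing conditions, every formal solution \eqref{eq:series} of
\eqref{eq:eig} has $\lambda_1=0$ and
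\[
\lambda_2=\sum_{j=1}^J(\bpsi_1^*\gone\bphi_j)(\bpsi_j^*\gone\bphi_1)\,
G(\nu_1-\nu_j).
\]
\end{theorem}

\begin{proof}
The integral on the left of \eqref{eq:identity} has constant term
$\int\Phi_0\,\bpsi_1^*\bphi_1=1$. Hence $\lambda_1=0$ and
$\lambda_2=\int f\,\bet\,\gone\bphi_1\,\Phi_0$. Since
$\int\bs\bs^T\Phi_0=\bC$, equation \eqref{eq:G} gives
\[
\int f g_j\Phi_0=\ba^T(\nu_1-\nu_j-\bH)^{-1}\bC\ba=G(\nu_1-\nu_j).
\]
Inserting the definition \eqref{eq:eta} of $\bet$ finishes the proof.
\end{proof}

\begin{remark}
No expansion is really required. If $(\lambda(\ep),\bm(\ep))$ is any family
of solutions in $\M$ with
$\int(1+|\bs|^2)\,|\bm(\ep)-\Phi_0\bphi_1|\to0$ as $\ep\to0$, then
\eqref{eq:identity} shows that $(\lambda(\ep)-\nu_1)/\ep^2$ tends to the
right side of \eqref{eq:main}.
\end{remark}

\subsection{Existence to All Orders}\label{sec:all}

For $\bm\in\M$ and $\by\in\R^n$, put
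\[
\widetilde\bm(\by)=e^{\by^T\bC\by/2}\int e^{-i\by^T\bs}\,\bm(\bs).
\]
This transform is injective, its values are smooth functions, and
$\widetilde\Phi_0=1$. Because $\bC$ is positive definite, every polynomial
is the transform of a Schwartz function.

\begin{lemma}\label{lem:transform}
If $\bm$ and $\D\bm$ lie in $\M$, then
\[
\widetilde{f\bm}=i\,\ba^T(\nabla-\bC\by)\,\widetilde\bm,\qquad
\widetilde{\D\bm}=E\,\widetilde\bm,\quad\text{where } E=\by^T\bH\nabla .
\]
\end{lemma}

\begin{proof}
Under the ordinary Fourier transform, multiplication by $\bs$ becomes
$i\nabla$, and by \eqref{eq:parts} the operator $\D$ becomes
$\by^T\bH\nabla-\frac12\by^T\bB\by$. The Gaussian factor replaces $\nabla$
by $\nabla-\bC\by$. Finally, $-\by^T\bH\bC\by=\frac12\by^T\bB\by$ by Lemma
\ref{lem:filter}.
\end{proof}

The linear forms $w_l=\bu_l^T\by$ satisfy $Ew_l=-\mu_lw_l$. The monomials
$w^{\bk}=w_1^{k_1}\cdots w_n^{k_n}$ are thus a basis of the polynomials in
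$\by$, and
\begin{equation}\label{eq:monomials}
Ew^{\bk}=-(\bk\cdot\bmu)\,w^{\bk},\qquad
\bk\cdot\bmu=\textstyle\sum_lk_l\mu_l .
\end{equation}

The construction in \cite{BR} assumes that $\nu_1$ is simple (see Lemma 10
there), and so does ours.

\begin{theorem}\label{thm:exist}
If the standing conditions hold and $\nu_j\ne\nu_1$ for $j>1$, then
\eqref{eq:eig} has a formal solution \eqref{eq:series}. It is given by the
recursion \eqref{eq:rec} below.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transform}, equation \eqref{eq:eig} for
$\bF=\widetilde\bm$ reads
\begin{equation}\label{eq:F}
T\bF=\ep V\bF-(\lambda-\nu_1)\bF,\qquad
T=\nu_1-\gzero-E,\quad V=i\,\gone\,\ba^T(\nabla-\bC\by).
\end{equation}
On vector polynomials, $T$ is diagonal in the basis $w^{\bk}\bphi_j$, with
entries $d_{\bk j}=\nu_1-\nu_j+\bk\cdot\bmu$. Condition (iv) gives
$\re\mu_l\ge\kappa$ (take $j=1$), and then
\begin{equation}\label{eq:gap}
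\re d_{\bk j}\ge\kappa|\bk|\qquad\text{for }|\bk|=k_1+\dots+k_n\ge1 .
\end{equation}
So the only zero entry is the one belonging to the constant $\bphi_1$. Let
$\ell(\bF)=\bpsi_1^*\bF(0)$ be the coefficient of this basis vector. Let $Q$
send it to zero and divide each other basis vector by its $d_{\bk j}$. Then
$TQ\bF=\bF-\ell(\bF)\bphi_1$ and $\ell(Q\bF)=0$.

Define $\bF_0=\bphi_1$ and, for $r\ge1$,
\begin{equation}\label{eq:rec}
\lambda_r=\ell(V\bF_{r-1}),\qquad
\bF_r=Q\Bigl(V\bF_{r-1}-\sum_{q=1}^{r-1}\lambda_q\bF_{r-q}\Bigr).
\end{equation}
All the $\bF_r$ are polynomials, and $\ell(\bF_r)=0$ for $r\ge1$. Hence
$T\bF_0=0$ and $T\bF_r=V\bF_{r-1}-\sum_{q=1}^{r}\lambda_q\bF_{r-q}$, which is
\eqref{eq:F} at order $\ep^r$. Take $\bm_r$ to be the Schwartz function with
transform $\bF_r$.
\end{proof}

This completes the proof of the theorem of Blass and Romero.

\subsection{The Unperturbed Spectrum and Convergence}\label{sec:supp}

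The next result, which is Theorem 2 of \cite{BR}, explains why the expansion
starts from $\Phi_0\bphi_1$.

\begin{theorem}\label{thm:spec}
Under the standing conditions, the eigenvalues of $\D$ in $\M$ are the
numbers $-\bk\cdot\bmu$, where the $k_l$ are non-negative integers. The
eigenspace of $\chi$ is spanned by the functions
$\prod_l(\bu_l^T\nabla)^{k_l}\Phi_0$ with $-\bk\cdot\bmu=\chi$. The
eigenvalues of \eqref{eq:eig} at $\ep=0$ are the numbers
$\nu_j-\bk\cdot\bmu$, so their largest real part is $\max_j\re\nu_j$.
\end{theorem}

The last theorem goes beyond \cite{BR}.

\begin{theorem}\label{thm:conv}
Under the hypotheses of Theorem \ref{thm:exist}, the series constructed
there converge for small $|\ep|$, the one for $\bm$ in the Schwartz space.
Their sums solve \eqref{eq:eig}, with $\bm\neq0$. The eigenvalue is an even
analytic function of $\ep$, so that
$\lambda(\ep)=\nu_1+\lambda_2\ep^2+O(\ep^4)$.
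\end{theorem}

\section{Application to the Mathieu Equation}\label{sec:app}

By \eqref{eq:Gdef}, formula \eqref{eq:main} can be written as
\begin{equation}\label{eq:kernel}
\lambda_2=\int_0^\infty R(\tau)h(\tau)\,d\tau,\qquad
h(\tau)=\bpsi_1^*\gone e^{\tau(\gzero-\nu_1)}\gone\bphi_1 .
\end{equation}
Consider $\ddot x+\gamma\dot x+(\omega_0^2-\ep f)x=0$, with
$\Omega^2=4\omega_0^2-\gamma^2>0$. For the moments of
$(x^2,x\dot x,\dot x^2)$ we have
\[
\gzero=\begin{pmatrix}0&2&0\\-\omega_0^2&-\gamma&1\\
0&-2\omega_0^2&-2\gamma\end{pmatrix},\qquad
\gone=\begin{pmatrix}0&0&0\\1&0&0\\0&2&0\end{pmatrix}.
\]
The eigenvalues of $\gzero$ are $-\gamma$ and $-\gamma\pm i\Omega$. For
$\nu_1=-\gamma$ we may take $\bphi_1=(1,-\gamma/2,\omega_0^2)^T$ and
$\bpsi_1^*=2\Omega^{-2}(\omega_0^2,\gamma,1)$. Since
$\bpsi_1^*\gone\bphi_1=0$, the function $h$ is a combination of
$e^{\pm i\Omega\tau}$. Direct multiplication gives $h(0)=4/\Omega^2$ and
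$h'(0)=0$, so $h(\tau)=4\Omega^{-2}\cos\Omega\tau$. In terms of the power
spectral density $S(\omega)=2\int_0^\infty R(\tau)\cos\omega\tau\,d\tau$,
\[
\lambda(\ep)=-\gamma+\frac{2S(\Omega)}{\Omega^2}\,\ep^2+O(\ep^4).
\]
This is the expansion in \cite[Theorem 4]{BR}, with the remainder now
justified.

\section{Conclusions}

The formula of Blass and Romero follows from one integration by parts
against the affine function $\bpsi_1^*+\ep\bet$. The filter enters only
through the covariances of $f$ with the correctors $g_j$, and these
covariances are values of $G$. The higher coefficients come from a recursion
on polynomials, and the resulting series converges for weak forcing.

\section*{Appendix: Supplementary Material for \S\ref{sec:supp}}

\begin{center}{\bf Proof of Theorem \ref{thm:spec}}\end{center}

Selecting eigenfunctions by their smoothness at the origin in Fourier space
is a known device; see \cite{TSP} for the scalar case.

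\begin{proof}
Suppose $\varphi\in\M$ and $\D\varphi=\chi\varphi$, so that
$E\widetilde\varphi=\chi\widetilde\varphi$. Choose an integer $d\ge0$ with
$(d+1)\kappa+\re\chi>0$, and let $P$ be the Taylor polynomial of
$\widetilde\varphi$ at $0$ of degree $d$. Since $E$ preserves degrees,
$EP=\chi P$. The remainder $W=\widetilde\varphi-P$ therefore satisfies
$EW=\chi W$, and integration along the characteristics gives
\[
W(\by)=e^{-\chi t}\,W(e^{t\bH^T}\by).
\]
We have $W(\by)=O(|\by|^{d+1})$ near $0$ and
$\|e^{t\bH^T}\|=O(e^{-\kappa t})$, so the right side tends to zero as
$t\to\infty$. Thus $\widetilde\varphi=P$. By \eqref{eq:monomials}, the
polynomial solutions of $EP=\chi P$ are spanned by the $w^{\bk}$ with
$-\bk\cdot\bmu=\chi$. The transform of $\prod_l(\bu_l^T\nabla)^{k_l}\Phi_0$
is $i^{|\bk|}w^{\bk}$, which proves the first two statements. For the third,
note that at $\ep=0$ equation \eqref{eq:eig} splits into
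$\D(\bpsi_j^*\bm)=(\lambda-\nu_j)\bpsi_j^*\bm$, $j=1,\dots,J$.
\end{proof}

\begin{center}{\bf Proof of Theorem \ref{thm:conv}}\end{center}

We use the classical method of majorants \cite[Chapter II]{Kato}, in a norm
chosen so that $QV$ is bounded.

\begin{proof}
For a vector polynomial $\bF$, let $\|\bF\|$ be the sum of the absolute
values of its coefficients in the basis
$\be_{\bk j}=w^{\bk}\bphi_j/|\bk|!$. By \eqref{eq:gap} and the simplicity of
$\nu_1$, there is $c>0$ with $|d_{\bk j}|\ge c(1+|\bk|)$ whenever
$d_{\bk j}\neq0$.

The operator $V$ is $\gone$ times a fixed linear combination of the
operators $\partial/\partial w_l$ and $w_l$. Applied to $\be_{\bk j}$, the
first gives a basis vector of degree $|\bk|-1$ times $k_l/|\bk|$ (or zero if
$k_l=0$). The second gives a basis vector of degree $|\bk|+1$ times
$|\bk|+1$. Hence $\|V\be_{\bk j}\|\le K_1(1+|\bk|)$ for a constant $K_1$. On
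the degrees that occur in $V\be_{\bk j}$, the entries of $Q$ have modulus at
most $2/(c(1+|\bk|))$. Also $\ell(V\be_{\bk j})=0$ unless $|\bk|=1$. So $Q$,
$QV$ and $\ell V$ have norms bounded by some $K\ge1$.

Put $x_r=\|\bF_r\|$, so that $x_0=1$. The recursion \eqref{eq:rec} gives
\[
|\lambda_r|\le Kx_{r-1},\qquad x_r\le K^2\sum_{q=1}^rx_{q-1}x_{r-q}.
\]
The Catalan numbers satisfy $c_0=1$, $c_r=\sum_{q=1}^rc_{q-1}c_{r-q}$ and
$c_r\le4^r$. By induction, $x_r\le K^{2r}c_r\le(4K^2)^r$.

For $\by\in\C^n$ we have $|w^{\bk}|/|\bk|!\le e^{\max_l|w_l|}$. Thus
$|\bF(\by)|\le b\|\bF\|e^{b|\by|}$, with $b$ independent of $\bF$. By
Cauchy's estimate, each derivative of $\bF$ obeys a bound of the same form.
Each Schwartz seminorm of $e^{-\by^T\bC\by/2}\bF_r$, and hence of its
inverse Fourier transform $\bm_r$, is therefore at most a constant times
$x_r$. It follows that both series converge absolutely for
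$|\ep|<1/(4K^2)$. Since $\D$ and multiplication by $f$ are continuous on the
Schwartz space, the sums solve \eqref{eq:eig}. Moreover
$\int\bpsi_1^*\bm=\sum_r\ep^r\ell(\bF_r)=1$, so $\bm\ne0$.

Finally, $V$ reverses parity in $\by$, $Q$ preserves it, and $\ell$ vanishes
on odd polynomials. Induction in \eqref{eq:rec} shows that $\bF_r$ has the
parity of $r$ and that $\lambda_r=0$ for odd $r$.
\end{proof}

\end{document}
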